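\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Congruent sections or projections]{An explicit pair of bodies with congruent sections or projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A20, 52A38}
\keywords{convex body, congruent sections, congruent projections, unique determination}

\begin{abstract}
We give a short proof of Zhang's theorem that, for $n\geq 3$, the congruence
classes of the central sections, or of the projections, of a convex body in
$\R^n$ do not determine it up to translation and reflection in the origin.
Each body in our example is given by one explicit inequality, and the required
congruence is simply the reflection that exchanges two unit vectors.
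\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns two questions that go back to the work of Nakajima \cite{Na}
and S\"uss \cite{Su}; they are Problems 7.3 and 3.2 in Gardner's book \cite{Ga}.
Throughout, $2\leq k\leq n-1$, and $G(n,k)$ is the set of $k$-dimensional linear
subspaces of $\R^n$.

\begin{prob}\label{p1}
If two star bodies $K,L\subset\R^n$ have congruent sections $K\cap H$ and
$L\cap H$ for each $H\in G(n,k)$, must $K$ be a translate of $L$ or of $-L$?
\end{prob}

The corresponding question for orthogonal projections reads as follows.

\begin{prob}\label{p2}
If two convex bodies $K,L\subset\R^n$ have congruent projections $K|H$ and
$L|H$ for each $H\in G(n,k)$, must $K$ be a translate of $L$ or of $-L$?
\end{prob}

For convex bodies, both answers are positive if all the congruences are
translations; see \cite{Na}, \cite{Su} and \cite[Theorems 3.1.3 and 7.1.1]{Ga}.
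Myroshnychenko and Ryabogin \cite{MR} proved that they are also positive for
convex polytopes. Further positive results, under assumptions on symmetries or
diameters, are due to Golubyatnikov \cite{Go} and to Alfonseca, Cordier and
Ryabogin \cite{ACR}, \cite{ACR2}. In general, however, both answers are negative,
as Zhang \cite{Zh} discovered in 2017.

We give a simpler proof of Zhang's three theorems. They are formulated in
\cite{Zh} for hyperplanes; here all $k$ are treated at once. We write $O(H)$ and
$SO(H)$ for the orthogonal group and the rotation group of a subspace $H$.

\begin{thm}\label{t1}
For each $n\geq 3$ there are convex bodies $K,L\subset\R^n$, with the origin in
their interiors, such that $K$ is a translate of neither $L$ nor $-L$, while for
all $k$ and all $H\in G(n,k)$ some $\phi_H\in O(H)$ maps $K\cap H$ onto $L\cap H$.
\end{thm}

\begin{thm}\label{t2}
For each $n\geq 3$ there are convex bodies $M,N\subset\R^n$ such that $M$ is a
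translate of neither $N$ nor $-N$, while for all $k$ and all $H\in G(n,k)$ some
$\phi_H\in O(H)$ maps $M|H$ onto $N|H$.
\end{thm}

When $n=3$, rotations about the origin cannot produce such examples, by a theorem
of Ryabogin \cite{R}. In subspaces of dimension at least three they can.

\begin{thm}\label{t3}
In Theorems \ref{t1} and \ref{t2} one can take $\phi_H\in SO(H)$ whenever
$k\geq 3$. In particular, this holds for all hyperplanes when $n\geq 4$.
\end{thm}

With $s^+=\max\{s,0\}$, the bodies for Theorem \ref{t1} are
\begin{equation}\label{bodies}
K=\{x:\ |x|^2+2x_1^+|x_2|\leq 1\},\qquad
L=\{x:\ |x|^2+2|x_1|x_2^+\leq 1\},
\end{equation}
and those for Theorem \ref{t2} are their polars. In the $(x_1,x_2)$-plane, $K$ is
a half-disc with a right triangle attached along its diameter, and $L$ is the
same figure after a quarter turn.

Thus $K$ is the unit ball flattened over two of the four regions where
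$x_1x_2\neq0$, and $L$ is obtained by moving one flattened piece to the antipodal
position. This device is due to Gardner and Vol\v{c}i\v{c} \cite{GV} and to
Goodey, Schneider and Weil \cite{GSW}; see also \cite{RY} and \cite{NRZ}. The
idea of making the two pieces depend on a quadratic form, so that the sections
become congruent, is Zhang's. He perturbs an ellipsoid with distinct semi-axes
near its longest and shortest axes, studies the level sets of its radial function
and the principal axes of its sections, and distinguishes three positions of the
hyperplane. Our contribution is to use the form $x_1x_2$, which splits into
linear factors. On any subspace, a reflection exchanges these factors up to
constants, and this one observation replaces all of that analysis. No small
parameter is needed either, since convexity follows by completing a square.

Section \ref{s2} contains the notation and two lemmata. Theorems \ref{t1} and
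\ref{t2} are proved in Section \ref{s3}, and Theorem \ref{t3} in Section
\ref{s4}, where we also give a smooth version of the example.

\section{Notation and auxiliary lemmata}\label{s2}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and let
$\langle\cdot,\cdot\rangle$ and $|\cdot|$ be the Euclidean inner product and norm.
A \emph{convex body} is a compact convex set with interior points. A convex body
$A$ is determined by its \emph{support function}
$h_A(x)=\max_{y\in A}\langle x,y\rangle$, and $h_{A|H}$ is the restriction of
$h_A$ to $H$. If the origin is interior to $A$, then the \emph{polar}
$A^\circ=\{y:h_A(y)\leq1\}$ is a convex body, and
\begin{equation}\label{polar}
h_{A^\circ}(x)=\inf\{\lambda>0:\ x\in\lambda A\};
\end{equation}
see \cite[Sections 1.6 and 1.7]{Sc}. Put
\[
f(x)=x_1|x_2|,\qquad g(x)=|x_1|x_2 .
\]

\begin{lem}\label{swap}
For every nonzero subspace $H\subset\R^n$ there is $\phi\in O(H)$ such that
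$g(\phi x)=f(x)$ for all $x\in H$.
\end{lem}

\begin{proof}
The first two coordinates are linear functionals on $H$, so there are unit
vectors $u,v\in H$ and numbers $a,b\geq0$ with
\[
x_1=a\langle x,u\rangle,\qquad x_2=b\langle x,v\rangle\qquad\text{for all }x\in H.
\]
Let $\phi\in O(H)$ be any map that exchanges $u$ and $v$, for instance the
reflection in $H\cap(u-v)^\perp$, or the identity if $u=v$. Then
$\langle\phi x,u\rangle=\langle x,v\rangle$ and
$\langle\phi x,v\rangle=\langle x,u\rangle$, whence
\[
g(\phi x)=ab\,|\langle\phi x,u\rangle|\,\langle\phi x,v\rangle
=ab\,|\langle x,v\rangle|\,\langle x,u\rangle=f(x).\qedhere
\]
\end{proof}

Now let
\[
P(x)=|x|^2+2f(x)^+,\qquad Q(x)=|x|^2+2g(x)^+,
\]
so that the sets in \eqref{bodies} are $K=\{P\leq1\}$ and $L=\{Q\leq1\}$.

\begin{lem}\label{convex}
The sets $K$ and $L$ are convex bodies with the origin in their interiors.
\end{lem}

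\begin{proof}
The identity
\[
P(x)=(x_1^++|x_2|)^2+\bigl((-x_1)^+\bigr)^2+|x_3|^2+\dots+|x_n|^2
\]
expresses $P$ as a sum of squares of nonnegative convex functions. Hence $P$ is
convex, and $|x|^2\leq P(x)\leq2|x|^2$ gives the claim for $K$. Exchanging $x_1$
and $x_2$ gives it for $L$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3}

Given $H\in G(n,k)$, let $\phi_H$ be the map from Lemma \ref{swap}. Since it
preserves the norm,
\begin{equation}\label{same}
Q(\phi_Hx)=P(x)\qquad\text{for all }x\in H.
\end{equation}
To tell the bodies apart we use the unit vectors
$\theta_\pm=(-e_1\pm e_2)/\sqrt2$, for which
\begin{equation}\label{differ}
P(\theta_\pm)=1,\qquad Q(\pm\theta_\pm)=2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{same}, $\phi_H(K\cap H)=L\cap H$.

Suppose that $K=\pm L+t$ for one of the signs and some $t\in\R^n$. Each of $K$,
$L$ and $-L$ lies in the unit ball and contains $e_1,\dots,e_n$. So every
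coordinate has maximum $1$ on each of them, which forces $t=0$. But
$\theta_+\in K\setminus L$ and $\theta_-\in K\setminus(-L)$ by \eqref{differ}, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $M=K^\circ$ and $N=L^\circ$. As $P$ and $Q$ are positively homogeneous of
degree two, \eqref{polar} gives $h_M=\sqrt P$ and $h_N=\sqrt Q$. Thus
\eqref{same} says that $h_{N|H}\circ\phi_H=h_{M|H}$, that is,
$\phi_H(M|H)=N|H$.

If $M=\pm N+t$, then $\sqrt{P(x)}=\sqrt{Q(\pm x)}+\langle t,x\rangle$ for all $x$.
Taking $x=e_1,\dots,e_n$ gives $t=0$, and then $x=\theta_\pm$ contradicts
\eqref{differ}.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s4}

The bodies stay the same, and only the choice of $\phi_H$ is adjusted.

\begin{proof}[Proof of Theorem \ref{t3}]
In the proof of Lemma \ref{swap}, any $\phi\in O(H)$ that exchanges $u$ and $v$
is admissible. If $\dim H\geq3$, some unit vector $w\in H$ is orthogonal to both
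$u$ and $v$. The reflection in $H\cap w^\perp$ fixes $u$ and $v$, so composing
$\phi$ with it gives an admissible map with the opposite determinant. One of the
two maps is a rotation, and we use it as $\phi_H$ in Section \ref{s3}.
\end{proof}

\begin{rem}
The theorems do not ask for smoothness, but the bodies in \cite{Zh} are of class
$C^2$, and Lemma \ref{swap} yields smooth examples as well. Let
$\psi(s)=se^{-1/s^2}$, with $\psi(0)=0$. The function $\psi\circ f$ equals
$\psi(x_1x_2)$ for $x_2\geq0$ and $-\psi(x_1x_2)$ for $x_2\leq0$, and
$\psi(x_1x_2)$ vanishes to infinite order where $x_1x_2=0$. Hence $\psi\circ f$ is
$C^\infty$, and likewise $\psi\circ g$. Extend
\[
p=1+\varepsilon\,\psi\circ f,\qquad q=1+\varepsilon\,\psi\circ g
\]
from $S^{n-1}$ to $\R^n$ by positive homogeneity of degree one. At
$\theta\in S^{n-1}$ their Hessians annihilate $\theta$, and on $\theta^\perp$ they
equal $I+O(\varepsilon)$, uniformly in $\theta$. So for small $\varepsilon>0$ they
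are the support functions of bodies $M$ and $N$ which, together with their polars
$K=\{p\leq1\}$ and $L=\{q\leq1\}$, have $C^\infty$ boundaries of positive
curvature; see \cite[Section 2.5]{Sc}. Since $\psi$, $f$ and $g$ are odd, $M$ and
$N$ have constant width $2$.

Lemma \ref{swap} gives $q\circ\phi_H=p$ on $H$, and the congruences follow as
before. At $\pm e_i$, both $p$ and $q$ have value $1$ and gradient $\pm e_i$, so
$p(x),q(x)\geq|x_i|$ by convexity. It follows that all four bodies lie in
$[-1,1]^n$ and contain every $\pm e_i$, which again excludes nonzero
translations. Finally, $p(\theta_\pm)<1<q(\pm\theta_\pm)$. Theorems
\ref{t1}, \ref{t2} and \ref{t3} therefore hold for these bodies too.
\end{rem}

\begin{rem}
As in \cite{Zh}, the two bodies of each pair are mirror images of one another,
here in the hyperplane $x_1=x_2$. Our examples therefore do not decide the
question at the end of \cite{Zh}, whether bodies with congruent sections always
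differ by a reflection in some subspace.
\end{rem}

\begin{thebibliography}{ACR2}

\bibitem[ACR]{ACR} M.~A. Alfonseca, M. Cordier and D. Ryabogin,
\emph{On bodies with directly congruent projections and sections},
Israel J. Math. \textbf{215} (2016), 765--799.

\bibitem[ACR2]{ACR2} M.~A. Alfonseca, M. Cordier and D. Ryabogin,
\emph{On bodies in $\R^5$ with directly congruent projections or sections},
Rev. Mat. Iberoam. \textbf{35} (2019), 1745--1762.

\bibitem[Ga]{Ga} R.~J. Gardner, \emph{Geometric Tomography}, 2nd ed.,
Cambridge University Press, 2006.

\bibitem[GV]{GV} R.~J. Gardner and A. Vol\v{c}i\v{c},
\emph{Tomography of convex and star bodies},
Adv. Math. \textbf{108} (1994), 367--399.

\bibitem[Go]{Go} V.~P. Golubyatnikov, \emph{Uniqueness Questions in
Reconstruction of Multidimensional Objects from Tomography-Type Projection Data},
VSP, Utrecht, 2000.

\bibitem[GSW]{GSW} P. Goodey, R. Schneider and W. Weil,
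\emph{On the determination of convex bodies by projection functions},
Bull. London Math. Soc. \textbf{29} (1997), 82--88.

\bibitem[MR]{MR} S. Myroshnychenko and D. Ryabogin,
\emph{On polytopes with congruent projections or sections},
Adv. Math. \textbf{325} (2018), 482--504.

\bibitem[Na]{Na} S. Nakajima,
\emph{Eine Kennzeichnung homothetischer Eifl\"achen},
T\^ohoku Math. J. \textbf{35} (1932), 285--286.

\bibitem[NRZ]{NRZ} F. Nazarov, D. Ryabogin and A. Zvavitch,
\emph{Non-uniqueness of convex bodies with prescribed volumes of sections and
projections}, Mathematika \textbf{59} (2013), 213--221.

\bibitem[R]{R} D. Ryabogin, \emph{On the continual Rubik's cube},
Adv. Math. \textbf{231} (2012), 3429--3444.

\bibitem[RY]{RY} D. Ryabogin and V. Yaskin,
\emph{On counterexamples in questions of unique determination of convex bodies},
Proc. Amer. Math. Soc. \textbf{141} (2013), 2869--2874.

\bibitem[Sc]{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
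2nd expanded ed., Cambridge University Press, 2014.

\bibitem[Su]{Su} W. S\"uss,
\emph{Zusammensetzung von Eik\"orpern und homothetische Eifl\"achen},
T\^ohoku Math. J. \textbf{35} (1932), 47--50.

\bibitem[Zh]{Zh} N. Zhang, \emph{On bodies with congruent sections or projections},
J. Differential Equations \textbf{265} (2018), 2064--2075; arXiv:1711.10445.

\end{thebibliography}

\end{document}
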